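\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Search Games on Networks, with and without Predictions:\\ An Approximation Scheme and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the classical search game of Isaacs and Gal, a Hider picks a point of a network and a Searcher tries to reach it in minimum expected time. Exact solutions are known only for special networks, and the best known efficient strategy is within a factor $4/3$ of optimal. If the Searcher also holds an unreliable {\em prediction}, optimal randomized tradeoffs between consistency and robustness have been found for spaces such as a set of boxes or a line. We determine when games on networks can be solved efficiently to any precision. For planar networks, and more generally for networks that exclude a fixed minor, we give a polynomial-time approximation scheme for the game in which the search time is normalized by an arbitrary piecewise linear function of the Hider's position. It yields near-optimal strategies for both players in Gal's game, the randomized competitive ratio, and the whole Pareto frontier of any prediction. For general networks we prove that Gal's game has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$, even with no prediction and with arcs of unit length.
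\end{abstract}

\section{Introduction}
\label{sec:intro}

A rescue team on a system of trails, or a crew looking for a leak in a pipeline, has to decide in which order to go through a network. The standard worst-case model of this task is a zero-sum game proposed by Isaacs~\cite{isaacs} and formalized by Gal~\cite{gal79}. An immobile {\em Hider} chooses any point of the network, at a node or inside an arc. A {\em Searcher} moves at unit speed from a given root, and pays the time at which she reaches that point. We call this {\em Gal's game}. It is a central subject of the book~\cite{ag}.

Gal~\cite{gal79} solved the game on trees and on Eulerian networks. In both cases the Searcher should follow a shortest tour of all the arcs in a random direction. This strategy is optimal exactly on the weakly Eulerian networks~\cite{rp,gal01}. Outside this class the game is difficult even for two nodes joined by three equal arcs, a case solved by Pavlovi\'c~\cite{pav}. For general networks, Anderson and Aramendia~\cite{aa} gave a method based on infinite-dimensional linear programming, and Lidbetter~\cite{lid} proved that the randomly directed tour is within a factor $4/3$ of optimal. To our knowledge no better polynomial-time guarantee was known, even for planar networks, and nothing ruled out a guarantee of $1+\eps$ for all networks.

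\subsection{Predictions on networks}

Angelopoulos, Lidbetter and Panagiotou~\cite{alp} added to search games a {\em prediction}, namely a set $H$ that is claimed to contain the Hider. The {\em consistency} of a mixed strategy is its worst expected payoff on $H$, and its {\em robustness} is its worst expected payoff overall. They found the Pareto frontier of these two quantities for box search and for the line. They also showed that the frontier of a general game can be obtained by solving a family of auxiliary games.

On a network, this leaves the main difficulty in place. One end of every frontier is the value of the game without predictions, which is itself not understood. The auxiliary games are harder still, since they ask the Searcher to find different points on different time scales.

\subsection{Contribution}

We study one game that contains all these questions. Each point $p$ has a target time $w(p)$, and the payoff is the search time divided by $w(p)$. We call $w$ a {\em profile}. A constant profile gives Gal's game, the distance from the root gives the competitive ratio, and a two-valued profile expresses a demand on consistency and robustness.

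Our first result (Section~\ref{sec:scheme}, Theorem~\ref{thm:main}) is a polynomial-time approximation scheme for every piecewise linear profile on every network that excludes a fixed minor. It outputs explicit $(1+\eps)$-optimal strategies for both players. For Gal's game on these networks, it replaces the factor $4/3$ by $1+\eps$. For the randomized competitive ratio, it replaces the factor $5$ of~\cite{al} by $1+\eps$. In Section~\ref{sec:frontier} we deduce that the entire Pareto frontier of any prediction can be approximated in polynomial time (Theorem~\ref{thm:frontier}).

Our second result (Section~\ref{sec:hard}, Theorem~\ref{thm:hard}) is that on general networks the value of Gal's game is NP-hard to approximate within some constant factor larger than~$1$. Thus, if $\mathrm{P}\neq\mathrm{NP}$, a minor-closed family of graphs admits an approximation scheme if and only if it is not the family of all graphs.

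The scheme does not approximate best responses to arbitrary hiding distributions. It uses a property of minimax strategies instead: they reach {\em every} point on time in expectation, and this forces the points with target time at most $t$ to lie on a tour of length $O(t)$. Such a tour allows us to separate the time scales, and to afford additive errors within each scale.

The hardness result has a different obstacle. Since the Hider may use every arc, the Searcher must traverse all of them, and a shortest tour that does so is easy to compute. We show that attaching a long loop to the root makes her look for a random closed walk that covers each point with probability one half. We then build a gadget which makes it profitable for this walk to visit a given node with probability one.

\subsection{Other related work}

The hardness result usually cited for Gal's game is due to von Stengel and Werchner~\cite{vsw}. It concerns exact solutions, and a variant in which the Searcher maximizes the probability of detection within a budget. Koutsoupias, Papadimitriou and Yannakakis~\cite{kpy} gave hardness results and constant-factor approximations for the competitive ratio when the Hider is confined to nodes. Angelopoulos and Lidbetter~\cite{al} considered a Hider anywhere on the network. Expanding search, in which retracing is free, is a different model~\cite{alex}. Further consistency-robustness tradeoffs are known for pure strategies on the line and the star~\cite{star}, and for randomized online bidding~\cite{bidding}.

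Solving search games through best-response oracles goes back to~\cite{kpy} and was developed in~\cite{hlp}. Here the best response is a minimum latency problem. Sitters~\cite{sitters} gave approximation schemes for it on weighted trees and in the Euclidean plane, which can serve as oracles for a Hider confined to finitely many points of those spaces. Two devices from his work and from~\cite{ak} appear below: splitting a path into boundedly many segments, and restarting at geometrically spaced scales with a random shift. We apply the shift to the target times of the points. Within a scale we follow Klein's method of spanners and contractions~\cite{klein08,klein06}, in its form for minor-free graphs~\cite{dhk,cfkl}. The base graph in our reduction is modeled on Papadimitriou's proof, reported in~\cite{cp}, that finding a 2-factor without short cycles is NP-hard.

\section{Preliminaries}
\label{sec:prelim}

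A {\em network} $Q$ is a finite connected multigraph with positive rational arc lengths and a root node $O$. We regard it as a metric space with the path distance $d$. We write $\ell(\cdot)$ for length and put $\mu=\ell(Q)$. A pure strategy of the Searcher is a $1$-Lipschitz path $S:[0,\infty)\to Q$ with $S(0)=O$, and $T(S,p)\in[0,\infty]$ is the first time at which it reaches $p$. A mixed strategy $s$ is a Borel distribution on such paths, and $T(s,p)=\E\, T(S,p)$. A {\em closed walk} $W$ is a $1$-Lipschitz path of finite duration $|W|$ that returns to its start.

\begin{definition}
A {\em profile} is a function $w:Q\to(0,\infty]$ that is rational or infinite at each node and that, on the interior of each arc, is either infinite or affine with positive rational end values. The {\em hiding set} is $Y=\{p\ne O: w(p)<\infty\}$, assumed nonempty. The payoff is $u(S,p)=T(S,p)/w(p)$ for $p\in Y$, extended to mixed strategies by expectation, and
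\[
\rho(w)=\inf_s\sup_{p\in Y}u(s,p).
\]
\end{definition}

Since arcs can be subdivided, piecewise linear functions with jumps are allowed. A {\em prediction} is a nonempty set $H\subseteq Y$ that is a union of nodes and open arcs, again after subdivision. Following~\cite{alp}, the consistency and the robustness of $s$ are
\[
C(s)=\sup_{p\in H}u(s,p)\quad\text{and}\quad R(s)=\sup_{p\in Y}u(s,p).
\]

\begin{example}
For $w\equiv1$, the number $\rho(w)$ is the value $V(Q)$ of Gal's game. If $w(p)=d(O,p)$ when $d(O,p)\ge1$, and $w(p)=\infty$ otherwise, it is the randomized competitive ratio against a Hider at distance at least~$1$. If $w(p)=g(d(p,H))$ for a positive piecewise linear $g$, then $\rho(w)$ is the least multiple of $g$ that can be guaranteed as a function of the prediction error.
\end{example}

Fix $r\ge5$. A network is {\em $K_r$-minor-free} if its graph is. Subdivision preserves this property, and planar networks have it for $r=5$. We use two published results, whose planar cases are due to Klein~\cite{klein06,klein08}.

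\begin{theorem}[\cite{cfkl}]\label{thm:spanner}
For fixed $r$ and $\eps>0$ there are a constant $\sigma$ and a polynomial-time algorithm with the following property. Given a connected $K_r$-minor-free graph with edge lengths and a set of terminals, it finds a subgraph in which distances between terminals grow by a factor of at most $1+\eps$, and whose length is at most $\sigma$ times that of a minimum Steiner tree of the terminals.
\end{theorem}

\begin{theorem}[\cite{dhk}]\label{thm:contract}
For fixed $r$ and $q\ge2$, the edges of a $K_r$-minor-free graph can be partitioned in polynomial time into $q$ sets such that contracting any one of them gives a graph of treewidth $O_r(q)$.
\end{theorem}

\section{Searching in Minor-Free Networks}
\label{sec:scheme}

We first solve the game when the finite values of the profile lie within a constant factor of each other. This case already contains Gal's game. We then reduce arbitrary profiles to it. Throughout the section $Q$ is $K_r$-minor-free, and $\eps$ is a fixed number such that $1/\eps$ is an integer and $\eps\le1/4$.

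\subsection{Profiles of bounded range}
\label{sec:bounded}

Let $\Lambda\ge3$ be a fixed integer. In this subsection we assume that $w$ is constant on each open arc, and that $a\le w\le\Lambda a$ on $Y$ for some $a>0$. The first lemma, which holds in every network, provides the unit in which errors will be measured.

\begin{lemma}\label{lem:tour}
One can compute in polynomial time a closed walk $\Gamma$ from $O$ that covers $Y$ and whose length $L$ satisfies
\[
2\ell(Y)\le L\le 8\sup_{p\in Y}T(s,p)\quad\text{for every mixed strategy } s.
\]
\end{lemma}

\begin{proof}
Let $N$ consist of $O$, the nodes in $Y$, and the midpoints of the arcs in $Y$. The walk $\Gamma$ goes around a minimum spanning tree of the metric $(N,d)$, using each tree edge twice. On first reaching the midpoint of an arc $e\subseteq Y$, it makes a detour of length $2\ell(e)$ that covers $e$. Hence $L=2\,\mathrm{MST}+2\ell(Y)$.

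Fix $s$ and suppose that $\tau=\sup_{p\in Y}T(s,p)$ is finite. A path covers length at most $t$ by time $t$, so $\int_YT(S,p)\,dp\ge\ell(Y)^2/2$ for every $S$. Taking expectations gives $\ell(Y)\le2\tau$. It remains to show that $\mathrm{MST}\le2\tau$.

Draw $S$ from $s$, and list $N$ as $p_0=O,p_1,p_2,\dots$ in order of the first visit times $t_0<t_1<\cdots$. Give the directed pair $(p_{i-1},p_i)$ the weight $(2\tau-t_i)^+/\tau$, and give all other pairs weight zero. The weighted sum of distances is at most
\[
\sum_i(t_i-t_{i-1})\frac{(2\tau-t_i)^+}{\tau}\le\int_0^{2\tau}\frac{2\tau-t}{\tau}\,dt=2\tau.
\]
Let $X\subseteq N\setminus\{O\}$ and $p\in X$. The first visited point of $X$ is entered from outside $X$, by a pair of weight at least $(2\tau-T(S,p))/\tau$. So the expected weight entering $X$ is at least~$1$. By Edmonds' theorem~\cite{edmonds}, nonnegative weights that satisfy all these inequalities cost at least as much as a minimum arborescence rooted at $O$. Therefore $\mathrm{MST}\le2\tau$.
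\end{proof}

We now define a finite game that approximates the given one. Put
\[
\eta=\frac{\eps}{16\Lambda},\qquad \Delta=\eta L,\qquad k=\frac1{\eps\eta},\qquad m=\frac{2k}{\eta}.
\]
Thus $k$ and $m$ are integer constants, and $k\Delta=L/\eps$. We construct three graphs.

\begin{itemize}
\item The graph $G_1$ is $Q$ with each arc of $Y$ divided into $m$ equal {\em pieces}. Let $Z$ consist of the nodes in $Y$ and the new division points. Each $p\in Y$ has an {\em anchor} $z(p)\in Z$. It is $p$ itself if $p\in Z$, and otherwise a division point at an end of the piece containing $p$. Note that $w(z(p))=w(p)$.
\item The graph $G_2\subseteq G_1$ is given by Theorem~\ref{thm:spanner} for the terminals $Z\cup\{O\}$. We may take it connected. Since $\Gamma$ connects the terminals, $\ell(G_2)\le\sigma L$. Let $g$ be its number of edges.
\item Apply Theorem~\ref{thm:contract} to $G_2$ with $q=\lceil2k\sigma/\eta\rceil$, and let $F$ be the shortest of the $q$ sets, so that $\ell(F)\le\Delta/(2k)$. The graph $G_3$ is obtained by contracting $F$, deleting loops, and rounding every edge length down to a multiple of $\Delta/(2kg)$. Its treewidth is bounded by a constant.
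\end{itemize}

\begin{definition}
A {\em plan} $P$ consists of points $z_0=O$ and $z_1,\dots,z_k\in Z\cup\{O\}$, and of walks $W_1,\dots,W_k$ in $G_3$, possibly trivial, such that for every $i$:
\begin{enumerate}
\item[(a)] $W_i$ goes from the image of $z_{i-1}$ to the image of $z_i$ and uses each edge at most twice;
\item[(b)] the total length of $W_1,\dots,W_i$ in $G_3$ is at most $(1+\eps)i\Delta$.
\end{enumerate}
For $z\in Z$, put $f_P(z)=i\Delta$, where $i$ is the least index for which $W_i$ contains the image of $z$. If there is no such index, put $f_P(z)=(k+1)\Delta$.
\end{definition}

The next lemma converts paths into plans and plans into paths. Its second part accounts for all points of $Y$, and not only for those in $Z$.

\begin{lemma}\label{lem:plans}
\begin{enumerate}
\item[(i)] For every pure strategy $S$ there is a plan $P$ with $f_P(z)\le T(S,z)+\Delta$ for all $z\in Z$.
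\item[(ii)] From a plan $P$ one can compute a closed walk $S_P$ from $O$ in $Q$, of length at most $2L/\eps$, such that $T(S_P,p)\le(1+3\eps)f_P(z(p))+3\Delta$ for all $p\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (i), start at $O$ and join the points $z\in Z$ with $T(S,z)\le k\Delta$ by shortest paths of $G_2$, in the order in which $S$ finds them. Let $z_i$ be the last of these points found by time $i\Delta$, or $O$ if there is none. The resulting walk splits into sections from $z_{i-1}$ to $z_i$, and the first $i$ sections have total length at most $(1+\eps)i\Delta$. Project each section to $G_3$. While a section uses an edge three or more times, delete two copies of that edge. This preserves parities and the set of edges used, so an Euler trail gives a walk $W_i$ with the same ends and the same vertices. We obtain a plan with the stated bound for the points found by time $k\Delta$. For the other points, $f_P(z)\le(k+1)\Delta\le T(S,z)+\Delta$.

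For part (ii), we first lift each $W_i$ to $G_2$. Every vertex of $W_i$ is a connected component of the graph $(V(G_2),F)$. Choose a spanning tree of this component. With the edges of $W_i$ in place, the component contains an even number of vertices whose degree has the wrong parity for a trail from $z_{i-1}$ to $z_i$. Some set of tree edges has exactly these vertices as its vertices of odd degree. Take those edges once and the other tree edges twice. An Euler trail now gives a walk $W_i'$ from $z_{i-1}$ to $z_i$ that visits every vertex whose image lies on $W_i$. The trees add at most $2\ell(F)\le\Delta/k$ to its length, and undoing the rounding adds at most $2g\cdot\Delta/(2kg)=\Delta/k$.

Next we cover the pieces. If $W'_i$ visits a division point, and a piece incident to it is not traversed by any of $W_1',\dots,W_i'$, insert into $W_i'$ one detour along this piece and back. The walks $W_1',\dots,W_i'$ form a single walk from $O$, which can enter an original arc only through its ends. So the traversed pieces of an arc of $Y$ form an initial and a final segment of it, and these segments contain all its visited division points. Hence at most two pieces of each arc need a detour in $W_i'$. The detours add at most $4\ell(Y)/m\le2L/m=\Delta/k$.

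The walk $S_P$ follows these $k$ enlarged walks, returns from $z_k$ to $O$ by a shortest path, and then follows $\Gamma$. The $i$th enlarged walk ends by time $(1+\eps)i\Delta+3\Delta$, and by then every $p$ with $f_P(z(p))\le i\Delta$ has been found. Since $z_k$ lies on $\Gamma$, the return takes at most $L/2$. Thus all of $Y$ has been covered, and the walk has ended, by time
\[
(1+\eps)k\Delta+3\Delta+\tfrac32L\le(1+3\eps)k\Delta+3\Delta\le 2L/\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finite}
The finite game in which the Searcher chooses a plan $P$, the Hider chooses $z\in Z$, and the payoff is $f_P(z)/w(z)$ can be solved exactly in polynomial time. The optimal strategies found have support of polynomial size.
\end{lemma}

\begin{proof}
The Hider's linear program has $|Z|+1$ variables and one constraint for each plan. By the ellipsoid method~\cite{gls}, the program and its dual can be solved in polynomial time if we can minimize $\sum_zc_zf_P(z)$ over plans, for any given rationals $c_z\ge0$.

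Try all $(|Z|+1)^k$ choices of $z_1,\dots,z_k$, and let $v_0,\dots,v_k$ be the images of $z_0,\dots,z_k$. Only the edge multiplicities $x_i\in\{0,1,2\}^{E(G_3)}$ of $W_i$ matter. A vector $x_i$ comes from a walk from $v_{i-1}$ to $v_i$ if and only if its vertices of odd degree form the set $\{v_{i-1}\}\triangle\{v_i\}$, and its support connects every vertex of positive degree to $v_{i-1}$. The vertices of that walk are $v_{i-1}$ and those of positive degree.

We use dynamic programming on a tree decomposition of constant width, in the standard form that introduces each edge once~\cite[Chapter~7]{cygan}. Add $v_0,\dots,v_k$ to every bag. For each $i$, a state records the following data about the part of $x_i$ chosen in the current subtree: which bag vertices have positive degree, the parities of their degrees, which of them are connected to each other, and the total length. The table stores the least total cost of the vertices already forgotten.

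Introducing an edge means choosing its $k$ multiplicities. At a join we add lengths, parities and costs, and merge the connectivity relations. When a vertex $v$ is forgotten, all its edges have been chosen. We require, for each $i$, that its degree be even and, if positive, that $v$ be connected to another bag vertex. We then charge $c_zf_P(z)$ for the points $z$ with image $v$, which the state determines. At the root, whose bag is $\{v_0,\dots,v_k\}$, we check the remaining parity and connectivity conditions and condition (b), and charge the remaining points.

Each recorded length is a multiple of $\Delta/(2kg)$ and is at most $(1+\eps)k\Delta$, so it takes $O(k^2g)$ values. The other data take a constant number of values. Hence the number of states is polynomial.
\end{proof}

These lemmas together solve the case of bounded range. Part (i) below will be needed when several ranges are searched in turn.

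\begin{proposition}\label{prop:bounded}
One can compute in polynomial time a number $\rho'$, a mixed strategy $s$, and a distribution $h$ on $Y$, both of finite support, such that:
\begin{enumerate}
\item[(i)] $s$ uses only closed walks of length at most $32\rho'\Lambda a/\eps$;
\item[(ii)] $T(s,p)\le(1+6\eps)\rho'w(p)$ for all $p\in Y$;
\item[(iii)] $u(S,h)\ge(1-\eps)\rho'$ for every pure strategy $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho'$ be the value of the finite game and let $h$ be the Hider's optimal strategy in it. Let $s$ draw $P$ from the Searcher's optimal strategy and follow $S_P$. By Lemma~\ref{lem:plans}(ii),
\begin{equation}\label{eq:additive}
T(s,p)\le(1+3\eps)\rho'w(p)+3\Delta\qquad(p\in Y).
\end{equation}
Apply Lemma~\ref{lem:tour} to this $s$. Since $1+3\eps\le7/4$ and $\eta\le1/192$, it gives
\[
L\le14\rho'\Lambda a+24\eta L\le14\rho'\Lambda a+L/8.
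\]
So $L\le16\rho'\Lambda a$, which proves (i), and $\Delta=\eta L\le\eps\rho'a$. Part (ii) now follows from~\eqref{eq:additive}. Finally, Lemma~\ref{lem:plans}(i) gives $u(S,h)\ge\rho'-\Delta/a\ge(1-\eps)\rho'$.
\end{proof}

\subsection{Arbitrary profiles}
\label{sec:arbitrary}

We will group the points by target time and search the groups in increasing order. A point is delayed significantly by earlier groups only if its target time is near the bottom of its own group. A random shift of the group boundaries makes this unlikely.

\begin{theorem}\label{thm:main}
For every fixed $r$ and $\eps>0$ there is a polynomial-time algorithm that, given a $K_r$-minor-free network and a profile $w$, outputs a number $\hat\rho$ and mixed strategies $s$ and $h$ of finite support such that
\[
u(s,p)\le(1+\eps)\hat\rho\ \text{ for all }p\in Y,\qquad u(S,h)\ge\hat\rho\ \text{ for all pure strategies }S.
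\]
In particular, $\hat\rho\le\rho(w)\le(1+\eps)\hat\rho$.
\end{theorem}

\begin{proof}
We prove the statement with $1+O(\eps)$ in place of $1+\eps$. Subdivide each arc on which $w$ is not constant at the points where $w$ is an integer power of $1+\eps$. This adds polynomially many nodes. Replace $w$ on each open arc by its infimum there. The new profile $w'$ satisfies $w/(1+\eps)\le w'\le w$.

Let $b=128/\eps^2$ and $\Lambda=2^b$. For $\theta\in\{0,\dots,b-1\}$ and $j\in\mathbb Z$, put
\[
Y_{\theta,j}=\{p\in Y:\ 2^{\theta}\Lambda^j\le w'(p)<2^{\theta}\Lambda^{j+1}\}.
\]
Each of these sets is a union of nodes and open arcs, and polynomially many of them are nonempty. Apply Proposition~\ref{prop:bounded} to each nonempty one, using the profile that equals $w'$ on it and is infinite elsewhere, with $a=2^\theta\Lambda^j$. Call the resulting Searcher strategy $s_{\theta,j}$. Let $\rho^*$ be the largest of the numbers $\rho'$ obtained, and let $h$ be the corresponding Hider strategy. With respect to the original profile,
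\[
u(S,h)\ge\hat\rho:=\frac{1-\eps}{1+\eps}\,\rho^*\quad\text{for every }S.
\]

The strategy $s$ chooses $\theta$ uniformly at random. It then draws a closed walk from each $s_{\theta,j}$, and follows these walks in increasing order of $j$. Only the marginal distributions of the walks will matter. We can therefore draw all of them with one uniform random number, so that $s$ has support of polynomial size.

Fix $p\in Y$. For each $\theta$, let $a_\theta$ be the lower end $2^\theta\Lambda^j$ of the group that contains $p$. By Proposition~\ref{prop:bounded}(i), the walks for the earlier groups have total length at most
\[
\frac{32\rho^*}{\eps}\,a_\theta\,(1+\Lambda^{-1}+\Lambda^{-2}+\cdots)\le\frac{64\rho^*a_\theta}{\eps}.
\]
As $\theta$ varies, $a_\theta$ runs through the $b$ largest powers of two that do not exceed $w'(p)$. Hence $\E\, a_\theta\le2w'(p)/b$, and the expected delay is at most $\eps\rho^*w'(p)$. Adding the bound of Proposition~\ref{prop:bounded}(ii), we get
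\[
T(s,p)\le(1+7\eps)\rho^*w'(p)\le\frac{(1+7\eps)(1+\eps)}{1-\eps}\,\hat\rho\,w(p).\qedhere
\]
\end{proof}

The degree of the polynomial is $2^{O(1/\eps^2)}$ for fixed $r$, apart from the time taken by the algorithms of Theorems~\ref{thm:spanner} and~\ref{thm:contract}. For Gal's game, Proposition~\ref{prop:bounded} with $\Lambda=3$ suffices, and the corresponding degree is $O(1/\eps^2)$.

\section{Approximating the Pareto Frontier}
\label{sec:frontier}

The frontier is obtained in~\cite{alp} by minimizing linear combinations of consistency and robustness. We minimize $\max\{C/\lambda,R\}$ instead. This is again a game defined by a profile, and it controls the relative error in each coordinate even when $C$ is much smaller than $R$.

\begin{theorem}\label{thm:frontier}
Fix $r$ and $\eps>0$. Given a $K_r$-minor-free network, a profile $w$ and a prediction $H$, one can compute in polynomial time a list of mixed strategies $s_0,s_1,\dots$ with the following property. For every mixed strategy $s$ there is an index $i$ such that
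\[
C(s_i)\le(1+\eps)C(s)\quad\text{and}\quad R(s_i)\le(1+\eps)R(s).
\]
\end{theorem}

\begin{proof}
Choose a point $p_0\in H$, and put $c_0=d(O,p_0)/w(p_0)>0$ and $c_1=3\mu(1+1/\eps)/\inf_Y w$. For each $i\ge0$ such that $\lambda_i=(1+\eps)^{-i}$ is at least $c_0/c_1$, let $w_i$ equal $\lambda_iw$ on $H$ and $w$ elsewhere. Let $s_i$ be the strategy given by Theorem~\ref{thm:main} for $w_i$. There are polynomially many indices.

Given $s$, let $s'$ follow $s$ until time $3\mu/\eps$, return to $O$, and then traverse every arc twice. The last two steps take time at most $3\mu$. Hence $T(s',p)\le(1+\eps)T(s,p)$ for all $p$, and $c_0\le C(s')\le R(s')\le c_1$. Choose $i$ with
\[
\frac{\lambda_i}{1+\eps}<\frac{C(s')}{R(s')}\le\lambda_i.
\]
The strategy $s'$ shows that $\rho(w_i)\le R(s')$. Therefore $R(s_i)\le(1+\eps)R(s')$ and
\[
C(s_i)\le(1+\eps)\lambda_iR(s')\le(1+\eps)^2C(s').
\]
The total loss is at most $(1+\eps)^3$, and rescaling $\eps$ completes the proof.
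\end{proof}

The theorem applies both to the search time and to the search time normalized by distance, which are the two kinds of payoff considered in~\cite{alp}.

\section{Searching in General Networks}
\label{sec:hard}

We now show that the restriction on minors cannot be dropped. In this section $w\equiv1$ and there is no prediction.

\subsection{Attaching a long loop}

For a network $G$, let $G^M$ be $G$ with a loop of length $M$ attached at $O$. When $M$ is large, the Searcher can afford to leave a point of $G$ until after the loop with probability about one half. The time she spends in $G$ beforehand delays the search of the loop. The next lemma makes this precise for both players.

For a finite measure $y$ on $G$, we define the {\em profit} of a closed walk $W$ as $y(W)-|W|$, where $y(W)$ is the measure of the set of points that $W$ visits.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
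\item[(i)] Suppose that $G$ is covered by a closed walk of length at most $U$. Let $W$ be a random closed walk from $O$, always of length at most $U$, that visits each point of $G$ with probability at least $1/2$. If $M\ge4U$, then
\[
V(G^M)\le\frac M2+\E|W|+\frac{4U^2}{M}.
\]
\item[(ii)] If every closed walk from $O$ in $G$ has profit at most $\Pi$, then
\[
V(G^M)\ge\frac M2+\Big(\frac{y(G)}2-\Pi\Big)\frac{M}{M+y(G)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part (i), let $\alpha=4U/M$. The Searcher starts with the covering walk with probability $\alpha$, and with $W$ otherwise. She then goes around the loop in a uniformly random direction, and finishes with the covering walk. A point of the loop is found in expected time at most $\E|W|+\alpha U+M/2$. A point of $G$ is missed in the first stage with probability at most $(1-\alpha)/2$, so it is found in expected time at most $2U+(1-\alpha)M/2=M/2$.

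For part (ii), the Hider uses the sum of $y$ and the length measure on the loop, divided by the total mass $M+y(G)$. Fix a pure strategy $S$. We may assume that it finds almost every point of the loop, since otherwise its expected time is infinite. For $0<x<M$, let $t_x$ be the first time at which the visited part of the loop has length $x$. At that time the Searcher is on the loop. Deleting her excursions on the loop from $S|_{[0,t_x]}$ thus leaves a closed walk $W_x$ from $O$ in $G$, and $t_x\ge x+|W_x|$. Hence
\[
\int_{\mathrm{loop}}T(S,p)\,dp=\int_0^Mt_x\,dx\ge\frac{M^2}2+\int_0^M|W_x|\,dx.
\]
If a point $p\in G$ is not on $W_x$, then $T(S,p)\ge t_x\ge x$. So $T(S,p)$ is at least the Lebesgue measure of the set of such $x$, and Fubini's theorem gives
\[
\int_GT(S,p)\,dy(p)\ge\int_0^M\big(y(G)-y(W_x)\big)\,dx.
\]
The sum of the two integrals is at least $M^2/2+M(y(G)-\Pi)$. Dividing by $M+y(G)$ gives the claim.
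\end{proof}

\subsection{A gadget that rewards a visit}

We will use some elementary facts about a closed walk $W$ in a network without loops. Let $n_e$ be the number of times that $W$ traverses the arc $e$ from one end to the other. The multigraph with multiplicities $n_e$ has even degrees and connects all the visited nodes. The walk spends time at least $n_e\ell(e)$ in $e$. If $n_e\ne1$, it spends in $e$ at least twice the length of the part of $e$ that it visits.

\begin{definition}
A {\em theta} consists of two nodes joined by three arcs of length $1$. The {\em gadget} at a node $v$ consists of a new node $v'$, three paths of three unit arcs each from $v$ to $v'$, and six thetas, one attached by one of its nodes to each inner node of these paths. The measure $y$ is twice the length measure on the thetas, and is zero elsewhere.
\end{definition}

The gadget has length $27$ and measure $36$. The two parts of the next lemma match, in that $36/2-2=16$.

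\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(i)] Every closed walk from $v$ in the gadget has profit at most $2$.
\item[(ii)] There is a random closed walk from $v$ in the gadget that has length at most $22$, has expected length $16$, and visits each point with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (i), consider first a theta. An arc with $n_e=1$ contributes at most $1$ to the profit, and any other arc contributes at most $0$. By parity, at most two arcs have $n_e=1$. So each theta contributes at most $2$, and contributes nothing unless its inner node is visited.

Now consider one of the three paths together with its two thetas. The three arcs of the path have multiplicities of equal parity. If they are odd, the contribution is at most $4-3=1$. If they are even, assign to each visited inner node the arc through which it is first reached. These arcs are distinct and have $n_e\ge2$, so the contribution is at most $0$. By parity at $v'$, at most two paths have odd multiplicities.

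For part (ii), follow a cycle formed by two of the three paths, chosen uniformly at random. At each of the four inner nodes on it, search the theta as follows. With probability $3/4$, traverse a uniformly random pair of its arcs, at cost $2$. With probability $1/4$, cover the whole theta, at cost $4$. The length is at most $6+4\cdot4=22$, and its expectation is $6+4\cdot\frac52=16$. A point of a path is visited with probability at least $2/3$. A point of a theta is visited with probability at least $\frac23(\frac34\cdot\frac23+\frac14)=\frac12$.
\end{proof}

\subsection{The reduction}

To cover every arc with probability one half, we will use an assignment together with its complement. We therefore start from the following form of gap satisfiability.

\begin{lemma}\label{lem:sat}
There are constants $B$ and $\delta\in(0,1)$ for which it is NP-hard to distinguish between the following two cases, for a CNF formula $\Phi$ with two to four literals per clause and at most $B$ occurrences of each variable.
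\begin{enumerate}
\item[] {\em Yes:} some assignment and its complement both satisfy $\Phi$.
\item[] {\em No:} every assignment violates at least a fraction $\delta$ of the clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
By the PCP theorem~\cite{almss}, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates a constant fraction of the clauses. Add one new variable $z$ to every clause, and then add a copy of each clause with all its literals negated. A satisfying assignment with $z$ false satisfies the new formula, and so does its complement. Conversely, an assignment violates at least as many new clauses as it or its complement violates old ones. Now bound the occurrences by the expander replacement of~\cite{py}. It gives each occurrence its own variable, adds linearly many equality constraints $(x\vee\neg x')\wedge(\neg x\vee x')$, and preserves a constant gap. Equality constraints are invariant under complementation.
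\end{proof}

From $\Phi$ we build a base network $G_0$ with root $O$. A {\em link} is a path of three arcs with two new middle nodes.

\begin{itemize}
\item For a variable with $j$ occurrences, take a cycle of $6j$ nodes and label its arcs alternately true and false. Give each occurrence a block of six consecutive nodes. Its {\em occurrence arc} joins either the second and third, or the third and fourth, nodes of the block. Choose the arc whose label is the value that makes the literal false.
\item For a clause with occurrence arcs $a_1b_1,\dots,a_tb_t$, join $b_i$ to $a_{i+1}$ by a link, with indices modulo $t$. These arcs and links form the {\em clause cycle}.
\item Call the other nodes of the variable cycles {\em exits}, and join each exit to $O$ by a link.
\end{itemize}

Arcs incident to $O$ have length $1/2$, and all other arcs have length $1$. Every node of a variable cycle is the end of exactly one link, and the two nodes next to an occurrence arc on its variable cycle are exits.

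Let $n$ be the number of nodes of $G_0$ other than $O$. There are $16$ of them for each occurrence, so $\Phi$ has at least $n/64$ clauses. For any multiplicities $n_e$ on $G_0$, the choice of lengths gives
\begin{equation}\label{eq:degree}
\sum_en_e\ell(e)=\frac12\sum_{v\ne O}\deg(v),
\end{equation}
where degrees are counted with multiplicity. Let $G$ be $G_0$ with a gadget attached at each of these $n$ nodes. Then $y(G)=36n$ and $\ell(G)\le\frac32n+27n$, so $G$ is covered by a closed walk of length at most $U=57n$.

\begin{lemma}\label{lem:yes}
In the Yes case, there is a random closed walk from $O$ in $G$ that has length at most $23n$, has expected length $17n$, and visits each point with probability at least $1/2$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, select all the links and, on each variable cycle, the arcs labeled with the value of that variable. Every node other than $O$ has degree $2$, and so $O$ has even degree too.

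The selected graph is connected. Indeed, exits are linked to $O$. Each clause has a true literal, whose occurrence arc is not selected. Both ends of such an arc are joined to exits by selected arcs, and every node of the clause cycle is joined to the end of such an arc along the clause cycle. An Euler tour of the selected graph therefore visits every node of $G_0$, and by~\eqref{eq:degree} it has length $n$.

Use the given assignment and its complement with probability $1/2$ each. Every arc of $G_0$ is selected by at least one of the two. At the first visit to each node, insert the walk of Lemma~\ref{lem:gadget}(ii).
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, every closed walk from $O$ in $G$ has profit at most $(1-\gamma)n$, where $\gamma=\delta/(128B)$.
\end{lemma}

\begin{proof}
Consider the multiplicities of the walk on $G_0$. Call a node $v\ne O$ of $G_0$ {\em good} if its degree is exactly $2$, and {\em bad} otherwise. Let $\beta$ be the number of bad nodes. By Lemma~\ref{lem:gadget}(i) and~\eqref{eq:degree}, a visited node contributes at most $2-\deg(v)/2$ to the profit, and an unvisited node contributes nothing. Degrees are even, and positive at visited nodes. So the profit is at most $n-\beta$, and it remains to show that $\beta\ge\gamma n$.

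Call a variable {\em clean} if all nodes of its cycle, and the middle nodes of all links incident to its cycle, are good. An arc between two good nodes cannot have multiplicity $2$, because those nodes would be disconnected from $O$. Let $v$ be on the cycle of a clean variable, and let $v,v_1,v_2,v_3$ be its link. The arcs $vv_1$ and $v_1v_2$ both have multiplicity at most $1$, and $v_1$ is good, so both have multiplicity $1$. Since $v_2$ is good, so does $v_2v_3$. It follows that exactly one cycle arc at $v$ is used, and that it is used once. Thus the used arcs of the variable cycle form a perfect matching, and they all have the same label. Assign this label to the variable. Assign arbitrary values to the variables that are not clean.

Suppose that a violated clause had only clean variables. Then every arc of its clause cycle would be used, and every node on that cycle would be good. The cycle would be disconnected from $O$, which is impossible. So every violated clause has a variable that is not clean. A bad node affects at most two variables, and each variable is in at most $B$ clauses. Hence $2B\beta\ge\delta n/64$.
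\end{proof}

We can now compare the values of the game in the two cases.

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that it is NP-hard to approximate the value $V(Q)$ of Gal's game within a factor $1+\eps_0$. This holds even for simple graphs in which every arc has length~$1$.
\end{theorem}

\begin{proof}
Let $c=\lceil28000/\gamma\rceil$, $M=cn$ and $Q=G^M$. In the Yes case, Lemmas~\ref{lem:loop}(i) and~\ref{lem:yes} give
\[
V(Q)\le\frac M2+17n+\frac{12996\,n}{c}\le\Big(\frac c2+18\Big)n.
\]
In the No case, Lemmas~\ref{lem:loop}(ii) and~\ref{lem:no} give
\[
V(Q)\ge\frac M2+(17+\gamma)n\cdot\frac{c}{c+36}\ge\frac M2+(17+\gamma)n-\frac{648\,n}{c}.
\]
The gap is at least $\gamma n-13644\,n/c\ge\gamma n/2$. So the No bound exceeds the Yes bound by a factor of at least $1+\gamma/(c+36)$, which is a constant larger than $1$. Finally, doubling all lengths and subdividing into unit arcs gives a simple graph with $O(n)$ arcs and doubles the value.
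\end{proof}

The least robustness of any strategy is $V(Q)$, whatever the prediction. Hence the theorem also rules out an approximation scheme for the Pareto frontier on general networks, unless $\mathrm{P}=\mathrm{NP}$. Every minor-closed family other than the family of all graphs excludes some $K_r$, and so Theorems~\ref{thm:main}, \ref{thm:frontier} and~\ref{thm:hard} give the following classification.

\begin{corollary}
Assume $\mathrm{P}\ne\mathrm{NP}$, and let $\mathcal F$ be a minor-closed family of graphs. The value of Gal's game on networks with graph in $\mathcal F$ has a polynomial-time approximation scheme if and only if $\mathcal F$ is not the family of all graphs. The same holds for the Pareto frontier of the game with a prediction.
\end{corollary}

\section{Conclusion}

On any network that excludes a fixed minor, an achievable piecewise linear guarantee on the expected search time can be met up to a factor $1+\eps$ in polynomial time. One algorithm thus handles Gal's game, competitive search, and search with predictions. On general networks this is impossible already for Gal's game, unless $\mathrm{P}=\mathrm{NP}$.

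Several questions remain. The constant $\eps_0$ is very small, and the best ratio for Gal's game on general networks lies somewhere between $1+\eps_0$ and $4/3$. The running time of the scheme makes it a theoretical result, and it would be useful to have a degree independent of $\eps$. Our reduction does not produce planar networks, so it leaves open the complexity of solving Gal's game exactly on them. Last, one could try to extend the scheme to imperfect detection, where the search of a time scale can never be declared finished.

\end{document}
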